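\documentclass[a4paper,10pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Cp}{\mathbf{C}_p}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Fpbar}{\overline{\mathbf{F}}_p}
\newcommand{\Qpbar}{\overline{\mathbf{Q}}_p}
\newcommand{\Bb}{\mathbf{B}}
\newcommand{\BdR}{\mathbf{B}_{\mathrm{dR}}}
\newcommand{\Bcris}{\mathbf{B}_{\mathrm{cris}}}
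\newcommand{\Be}{\mathbf{B}_{\mathrm{e}}}
\newcommand{\DdR}{\mathbf{D}_{\mathrm{dR}}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\mf}{\mathfrak{m}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\cores}{cores}

\title{\textbf{Bloch--Kato groups over perfectoid fields\\ and the \(p\)-adic logarithm}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ponsinet has computed the filtered exponential Bloch--Kato groups of a de Rham representation over a perfectoid field, under a density hypothesis in \(\BdR^+\), by means of almost \(\Cp\)-representations and the classification of equivariant vector bundles over the Fargues--Fontaine curve.
We give a short proof of his theorem, in full generality, which uses neither theory.
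It consists of an explicit computation with the \(p\)-adic logarithm, which treats certain classes killed by \(p\), and a dévissage in which the lattice is allowed to vary.
\end{abstract}

\bigskip
\noindent{\small\textbf{Mathematics Subject Classification (2020):} Primary: \texttt{11R23}. Secondary: \texttt{11S25}, \texttt{14G45}.}

\tableofcontents

\section{Introduction}

\subsection{Motivation}

Fix a prime \(p\), a finite extension \(K\) of \(\Qp\), and an algebraic extension \(L\) of \(K\), with completion \(\hat L\).
Consider a \(p\)-adic representation \(V\) of the absolute Galois group \(G_K\), together with a \(G_K\)-stable lattice \(T\).
The local conditions of Bloch and Kato~\cite{BK} give subgroups
\[
	\HH^1_e(L,V/T) \subseteq \HH^1_f(L,V/T) \subseteq \HH^1_g(L,V/T)
\]
of \(\HH^1(L,V/T)\), and the study of Selmer groups in Iwasawa theory calls for a description of them when \(L/K\) is infinite.

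Coates and Greenberg~\cite{CG} found such a description when \(T\) is the Tate module of an abelian variety and \(L/K\) is deeply ramified, that is, when \(\hat L\) is perfectoid.
They asked what happens for other representations.
Ponsinet answered their question for de Rham representations with Hodge--Tate weights \(\leq 1\) in~\cite{Pon1}.
In~\cite{Pon2} he extended this to higher weights, under a hypothesis on the Galois invariants of \(\BdR^+\).
His proof goes through Fontaine's almost \(\Cp\)-representations~\cite{Fon03}, their comparison with coherent sheaves over the Fargues--Fontaine curve~\cite{Fon20}, and the classification of \(G_L\)-equivariant sheaves over that curve~\cite{FF}.

Our aim is to deduce the main theorem of~\cite{Pon2} directly from the fundamental exact sequence and the basic properties of perfectoid fields.

\subsection{Main results}
\label{subsec:results}

Fix an integer \(n \geq 1\).
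The statements involve three objects.
\begin{itemize}
	\item The Banach algebra \(\Bb_n = \BdR^+/t^n\BdR^+\).
	It contains \(\Qpbar\), so that \(L \subseteq \Bb_n^{G_L}\).
	\item The subgroup \(\Fil^{-n}\HH^1_e(L,V/T)\) of \(\HH^1(L,V/T)\).
	It is the union, over the finite subextensions \(K'/K\) of \(L/K\), of the images of the groups
	\[
		\Ker\left(\HH^1(K',V) \rightarrow \HH^1(K',\Fil^{-n}\Be \otimes_{\Qp} V)\right),
	\]
	where \(\Be = \Bcris^{\varphi=1}\).
	With \(\Be\) in place of \(\Fil^{-n}\Be\), this is the definition of \(\HH^1_e(L,V/T)\).
	\item The largest quotient \(V^{\leq 0,>n}\) of \(V\) having no Hodge--Tate weight in \([1,n]\).
	We write \(T^{\leq 0,>n}\) for the image of \(T\) in it, and \(\pi_{0,n}\) for the natural map from \(\HH^1(L,V/T)\) to \(\HH^1(L,V^{\leq 0,>n}/T^{\leq 0,>n})\).
\end{itemize}

We reprove the following two statements~\cite[Theorem~1.2.2 and Corollary~1.2.3]{Pon2}.

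\begin{theorem}[Ponsinet] \label{theorem:main}
	Suppose that \(V\) is de Rham, that \(\hat L\) is perfectoid, and that \(L\) is dense in \(\Bb_n^{G_L}\).
	Then \(\pi_{0,n}\) gives an isomorphism
	\[
		\HH^1(L,V/T)/\Fil^{-n}\HH^1_e(L,V/T) \xrightarrow{\sim} \HH^1(L,V^{\leq 0,>n}/T^{\leq 0,>n}).
	\]
\end{theorem}

\begin{corollary}[Ponsinet] \label{corollary:main}
	Keep the hypotheses of Theorem~\ref{theorem:main}.
	\begin{enumerate}
		\item When \(V^{\leq 0,>n} = 0\), one has \(\HH^1_e(L,V/T) = \HH^1(L,V/T)\).
		\item When no Hodge--Tate weight of \(V\) exceeds \(n\), one has
		\[
			\HH^1(L,V/T)/\HH^1_e(L,V/T) \xrightarrow{\sim} \HH^1(L,V^{\leq 0}/T^{\leq 0}),
		\]
		where \(V^{\leq 0}\) is the largest quotient of \(V\) with weights \(\leq 0\), and \(T^{\leq 0}\) is the image of \(T\).
	\end{enumerate}
\end{corollary}

\begin{remark}
	For \(n=1\) the density hypothesis is the Ax--Sen--Tate theorem.
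	We therefore also obtain a new proof of the result of~\cite{Pon1} for weights \(\leq 1\), which contains that of Coates and Greenberg.
	For \(n \geq 2\) the hypothesis holds for some perfectoid fields and fails for others; see~\cite[\S 1.2]{Pon2}.
\end{remark}

\begin{remark}
	Using \((\varphi,\Gamma)\)-modules, Berger has determined the universal norms of an arbitrary de Rham representation up to a finite dimensional space, first for the cyclotomic extension~\cite{Ber05}, and recently for extensions containing a twisted cyclotomic extension~\cite{Ber26}.
	In the converse direction, Ponsinet~\cite{Pon3} has shown that the vanishing of universal norms can force \(\hat L\) to be perfectoid.
	These results complement Theorem~\ref{theorem:main} and are not used here.
	The only earlier proof of Theorem~\ref{theorem:main} known to us is that of~\cite{Pon2}.
\end{remark}

\subsection{Outline of the proof}

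The group \(\Fil^{-n}\HH^1_e(L,V/T)\) is the image of \(L \otimes_K \Fil^{-n}\DdR(V)\) under the connecting map of the fundamental exact sequence.
This map is locally constant.
So, under the density hypothesis, the group is also the image \(\Hc(V/T)\) of \(\Bb_n^{G_L} \otimes_K \Fil^{-n}\DdR(V)\).
This first reduction is Ponsinet's~\cite[\S 4.2 and \S 6.4]{Pon2}.
The difficulty is to show that \(\Hc(V/T)\) contains the kernel of \(\pi_{0,n}\), and it is here that~\cite{Pon2} uses the curve.

We observe that a much weaker statement suffices, provided that it is known for all \(V\) and all \(T\):
\begin{quote}
	\emph{If \(V\) has a weight in \([1,n]\), then \(\Hc(V/T)\) contains the image of \(\HH^1(L,S)\) for some non-zero \(G_K\)-submodule \(S\) of \(V/T\).}
\end{quote}
Indeed, the quotient of \(V/T\) by the largest such \(S\) is again of the form \(V'/T'\), and maximality prevents \(V'\) from having a weight in \([1,n]\).

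In the weaker statement we may take \(S\) killed by \(p\).
After a finite extension of \(L\), the classes in \(\HH^1(L,S)\) are then sums of characters of order \(p\), and we write down a preimage of each of them.
The formula uses only the logarithm of \(\Cp\), whatever the value of \(n\).

\begin{remark}
	The tools behind this formula are classical.
	Averaging against an almost integral element of trace \(1\) is the method of Tate~\cite[\S 3]{Tate} and of Coates and Greenberg~\cite{CG}.
	Lemma~\ref{lemma:log} expresses the familiar degeneration of Kummer theory to Artin--Schreier theory (compare~\cite{SOS}).
	The polynomial \(1+\varpi(Z+Z^p+\dots+Z^{q/p})\) which underlies~\eqref{eq:z} is the first order approximation to Dwork's splitting function \(\exp(\varpi(Z-Z^q))\), see~\cite{Dwork}.
	Pulling back the sequence~\eqref{eq:log} along a subspace is a construction from the theory of \(p\)-divisible groups~\cite{Tate,Fargues,SW}, although we need no result from that theory.
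\end{remark}

\subsection{Organisation of the article}

Section~\ref{sec:review} states the standard facts that we quote.
Section~\ref{sec:cohomology} contains the computation with the logarithm.
Section~\ref{sec:BK} contains the dévissage and the proofs of Theorem~\ref{theorem:main} and Corollary~\ref{corollary:main}.
No result of~\cite{Pon1,Pon2} is assumed.

\subsection{Notation}

Algebraic extensions \(F\) of \(\Qp\) are taken inside a fixed algebraic closure \(\Qpbar\), and \(G_F = \Gal(\Qpbar/F)\).
The completion \(\Cp\) of \(\Qpbar\) has absolute value \(|\cdot|\), valuation ring \(\Oc\), maximal ideal \(\mf\) and residue field \(\Fpbar\).
We regard \(U = 1+\mf\) as a \(\Zp\)-module.
Unadorned tensor products are over \(\Zp\), and cohomology is continuous.
The Hodge--Tate weight of \(\Qp(1)\) is \(1\).

For \(x,x' \in \Cp\), we write \(x \equiv x'\) if \(|x-x'|<1\).
This is equality in the additive group \(\Cp/\mf\), which contains \(\Fp\).
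The elements \(x\) and \(x'\) need not be integral, and we only ever multiply such a congruence by an element of \(\Oc\).

\section{Periods and perfectoid fields}
\label{sec:review}

\subsection{\texorpdfstring{\(p\)}{p}-adic period rings}

We refer to~\cite{Fon94a} and~\cite[\S 1]{CF} for this subsection.
The ring \(\BdR^+\) is a discrete valuation ring containing \(\Qpbar\), with residue map \(\theta : \BdR^+ \rightarrow \Cp\) and uniformiser \(t\), where \(\Zp t = \Zp(1)\).
Put \(X_n = t^{-n}\BdR^+/\BdR^+\), a free \(\Bb_n\)-module of rank one.
The fundamental exact sequence gives an exact sequence of \(p\)-adic Banach spaces with continuous \(G_K\)-action
\begin{equation} \label{eq:fundamental}
	0 \rightarrow V \rightarrow \Fil^{-n}\Be \otimes V \rightarrow X_n \otimes V \rightarrow 0.
\end{equation}
For an algebraic extension \(F\) of \(K\), let
\[
	\delta_F : (X_n \otimes V)^{G_F} \rightarrow \HH^1(F,V/T)
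\]
send \(x\) to the class of the cocycle \(\sigma \mapsto \sigma\tilde x - \tilde x \bmod T\), where \(\tilde x\) is a lift of \(x\).
These connecting maps are natural in \((V,T)\), and compatible with restriction, corestriction, and the inclusions \(X_n \subset X_{n+1}\).

The case \(n=1\) is explicit.
The map \(x = (x_k)_{k \geq 0} \mapsto \log[x]\) is an equivariant isomorphism
\[
	\varprojlim_{u \mapsto u^p} U \xrightarrow{\sim} (\Bcris^+)^{\varphi=p} = t \cdot \Fil^{-1}\Be.
\]
It carries \(\varprojlim \mu_{p^k}\) onto \(\Zp t\), and \(\theta(\log[x]) = \log x_0\).
Hence, with \(N = T(-1)\), the quotient by \(T\) of the sequence~\eqref{eq:fundamental} for \(n=1\) is
\begin{equation} \label{eq:log}
	0 \rightarrow \mu_{p^\infty} \otimes N \rightarrow U \otimes N \xrightarrow{\log \otimes 1} \Cp \otimes N \rightarrow 0,
\end{equation}
where \(\mu_{p^\infty} \otimes N = V/T\) and \(\Cp \otimes N = X_1 \otimes V\).
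Thus~\eqref{eq:log} computes \(\delta_F\) on \((X_1 \otimes V)^{G_F}\).

\subsection{de Rham representations}

Let \(\DdR(V) = (\BdR \otimes V)^{G_K}\), filtered by the subspaces \((t^i\BdR^+ \otimes V)^{G_K}\).
We use Tate's theorem~\cite[\S 3.3]{Tate} and two formal properties of de Rham representations~\cite[\S 3]{Fon94b}.
\begin{itemize}
	\item[(D1)] For \(K'/K\) finite, \(\Cp^{G_{K'}} = K'\), and \(\Cp(j)^{G_{K'}} = 0\) for \(j \neq 0\).
	\item[(D2)] If \(V\) is de Rham with weights \(h_1,\dots,h_m\), then \(\DdR(V)\) has a basis \((d_i)\) such that \((t^{h_i}d_i)\) is a \(\BdR^+\)-basis of \(\BdR^+ \otimes V\).
	The \(d_i\) with \(h_i \leq n\) span \(\Fil^{-n}\DdR(V)\).
	\item[(D3)] A quotient \(V'\) of a de Rham representation \(V\) is de Rham, and \(\Fil^{-n}\DdR(V)\) maps onto \(\Fil^{-n}\DdR(V')\).
\end{itemize}

\subsection{Perfectoid fields}

When \(\hat L\) is perfectoid, it has the following three properties.
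\begin{itemize}
	\item[(P1)] For finite extensions \(M/F/L\) and any real \(r>1\), there is \(\alpha \in M\) with \(\Tr_{M/F}(\alpha) = 1\) and \(|\alpha| \leq r\).
	\item[(P2)] The group \(G_L\) has \(p\)-cohomological dimension at most \(1\).
	\item[(P3)] The ring \(\BdR^+\) has a uniformiser \(\xi\) fixed by \(G_L\).
\end{itemize}

For (P1), the field \(F\) is deeply ramified~\cite[Remark~3.3 and Theorem~3.7]{Sch12}, so its valuation is not discrete and the trace maps the maximal ideal of \(M\) onto that of \(F\)~\cite[\S 2]{CG}.
Property (P2) holds because \(G_L\) is the absolute Galois group of the tilt \(\hat L^\flat\), a field of characteristic \(p\) (\cite[Theorem~3.7]{Sch12} and~\cite[II \S 2.2]{Serre}).
For (P3), the kernel of \(\theta\) on \(W(\Oc_{\Cp^\flat})\) is generated by an element \(\xi\) of \(W(\Oc_{\hat L^\flat})\)~\cite[Lemma~6.3]{Sch13}.

By (P2), the functor \(\HH^1(L,-)\) preserves surjections of discrete \(p\)-primary torsion modules.
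If \(S\) is such a module and \(F/L\) is finite, then Shapiro's lemma and the surjection \(\mathrm{Ind}_{G_F}^{G_L} S \rightarrow S\) show that \(\cores : \HH^1(F,S) \rightarrow \HH^1(L,S)\) is onto.

\section{Cohomology of perfectoid fields}
\label{sec:cohomology}

In this section \(\hat L\) is perfectoid.
The representation \(V\) need not be de Rham.

\subsection{The logarithm and Artin--Schreier equations}

Choose \(\varpi \in \Qpbar\) with \(\varpi^{p-1} = -p\), and put \(U_0 = 1+\varpi\mf\).
The logarithm is an isomorphism from \(U_0\) to \(\varpi\mf\), with inverse the exponential.
In particular, \(\mu_{p^\infty}\) injects into \(U/U_0\).

\begin{lemma} \label{lemma:log}
	There is a real number \(\rho>1\), with \(|p|\rho<1\), such that the disc \(\Delta = \{z \in \Cp : |z| \leq \rho\}\) has the following properties.
	\begin{enumerate}
		\item The map \(\varepsilon : \Delta \rightarrow U/U_0\), \(z \mapsto (1+\varpi z)U_0\), is a homomorphism with kernel \(\mf\).
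		Its image is killed by \(p\).
		\item If \(z \in \Delta\) and \(x \equiv z-z^p\), then the coset \(\varepsilon(z)\) contains an element \(u\) with \(\log u = \varpi x\).
	\end{enumerate}
\end{lemma}
\begin{proof}
	Take \(\rho>1\) with \(|\varpi|\rho^2<1\).
	Then \(|p|\rho<1\), and \(\varpi^2zz' \in \varpi\mf\) for \(z,z' \in \Delta\).
	This gives the first point.

	The coefficient of \(Z^k\) in \(\varpi^{-1}\log(1+\varpi Z)\) has valuation \((k-1)/(p-1) - v_p(k)\), which is positive unless \(k=1\) or \(k=p\).
	The coefficients of \(Z\) and \(Z^p\) are \(1\) and \((-1)^p \equiv -1\).
	So the series
	\[
		\varpi^{-1}\log(1+\varpi Z) - (Z-Z^p)
	\]
	has coefficients in \(\mf\).
	Its radius of convergence exceeds \(1\), hence it maps \(\Delta\) into \(\mf\) once \(\rho\) is close enough to \(1\).
	For \(z\) and \(x\) as in the second point, we get \(\varpi x - \log(1+\varpi z) \in \varpi\mf = \log U_0\), as required.
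\end{proof}

The case \(z=1\), \(x=0\) yields a root of unity \(\zeta\) in the coset \(\varepsilon(1)\).
It has order \(p\), since \(\varepsilon(1)\) does.

\begin{lemma} \label{lemma:AS}
	Let \(F/L\) be finite and let \(\psi : G_F \rightarrow \Fp\) be a continuous homomorphism.
	Let \(q = p^f\) with \(f \geq 1\), and let \(R>1\).
	There are \(w \in \Qpbar\) and \(a \in F\) such that \(|w|^q \leq R\),
	\[
		a \equiv w-w^q, \qquad\text{and}\qquad \sigma(w^{p^j}) - w^{p^j} \equiv \psi(\sigma)
	\]
	for all \(\sigma \in G_F\) and \(0 \leq j \leq f\).
\end{lemma}
\begin{proof}
	If \(\psi=0\), take \(w=a=0\).
	Otherwise \(\psi\) cuts out a cyclic extension \(M/F\) of degree \(p\), whose Galois group has a generator \(\gamma\) with \(\psi(\gamma)=1\).
	Choose \(r>1\) with \(r^q \leq R\) and \(|p|r^{q+1}<1\), and let \(\alpha \in M\) be given by (P1).
	The element \(w = -\sum_{k=0}^{p-1} k\,\gamma^k(\alpha)\) satisfies
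	\[
		|w| \leq r \qquad\text{and}\qquad \gamma(w) = w+1-p\alpha.
	\]
	Therefore \(\gamma(w^{p^j}) - w^{p^j} - 1\) is \(p\) times a polynomial in \(w\) and \(\alpha\) of degree at most \(p^j\) with integer coefficients.
	Since \(\gamma\) is an isometry, it follows that
	\[
		|\gamma^k(w^{p^j}) - w^{p^j} - k| \leq |p|r^q < 1 \qquad (k \geq 0,\ 0 \leq j \leq f).
	\]
	This proves the second congruence.
	It also shows that \(b = w-w^q\) satisfies \(|\gamma^k(b)-b| \leq |p|r^q\).
	Put \(a = \Tr_{M/F}(\alpha b)\).
	Then \(a-b = \sum_{k=0}^{p-1} \gamma^k(\alpha)(\gamma^k(b)-b)\) has absolute value at most \(|p|r^{q+1}<1\).
\end{proof}

\subsection{Cohomology classes attached to a line}

\begin{proposition} \label{proposition:line}
	Let \(y\) be a non-zero element of \((X_1 \otimes V)^{G_L}\) such that the line \(\Cp y\) is stable under \(G_K\).
	Then \(V/T\) has a non-zero \(G_K\)-submodule \(S\) such that the image of \(\HH^1(L,S)\) in \(\HH^1(L,V/T)\) is contained in \(\delta_L(Ly)\).
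\end{proposition}
\begin{proof}
	We work with the sequence~\eqref{eq:log}, and fix a basis \((e_i)\) of \(N\).

	\emph{Step 1: the module \(S\).}
	Choose \(c \in \Qpbar^\times\) such that
	\[
		cy = \sum_i \varpi y_i \otimes e_i \qquad\text{with}\qquad \max_i |y_i| = 1.
	\]
	Let \(\bar y_i \in \Fpbar\) be the residue of \(y_i\), and let \(\bar y = \sum_i \bar y_i \otimes e_i\).
	The line \(\Fpbar\,\bar y\) is the reduction of \(\Cp y \cap (\Oc \otimes N)\), so it is stable under \(G_K\).
	Hence the smallest subspace \(\bar S\) of \(N/pN\) such that \(\Fpbar \otimes \bar S\) contains this line is non-zero and \(G_K\)-stable.
	We set
	\[
		S = \mu_p \otimes \bar S \subseteq \mu_p \otimes N \subseteq V/T.
	\]
	Let \(\Fq\), with \(q=p^f\), be a finite field containing the \(\bar y_i\).
	The elements of \(\bar S\) are obtained by applying the linear forms \(\Fq \rightarrow \Fp\) to the coordinates of \(\bar y\).
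	They are thus the vectors
	\[
		s_\beta = \sum_i \Tr_{\Fq/\Fp}(\beta\bar y_i)\,e_i, \qquad \beta \in \Fq.
	\]

	\emph{Step 2: reduction to a character.}
	Let \(F\) be a finite extension of \(L\) containing \(c\), \(\varpi\), \(\zeta\) and \(\mu_{q-1}\), and such that \(G_F\) acts trivially on \(N/pN\).
	Corestriction maps \(\HH^1(F,S)\) onto \(\HH^1(L,S)\), and \(\cores \delta_F(ay) = \delta_L(\Tr_{F/L}(a)y)\) for \(a \in F\).
	So it suffices to show that the image of \(\HH^1(F,S)\) lies in the group \(\delta_F(Fy)\).

	As \(G_F\) acts trivially on \(S\), the group \(\HH^1(F,S)\) is generated by the cocycles
	\begin{equation} \label{eq:cocycle}
		\sigma \mapsto \zeta^{\psi(\sigma)} \otimes s_\beta,
	\end{equation}
	where \(\psi : G_F \rightarrow \Fp\) is a continuous homomorphism and \(\beta \in \Fq^\times\).
	Fix one of them.
	After multiplying \(c\) by the Teichmüller lift of \(\beta\), we may assume that \(\beta=1\).

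	\emph{Step 3: an explicit preimage.}
	Let \(\omega_i \in F\) be the Teichmüller lift of \(\bar y_i\), so that \(\omega_i^q = \omega_i\).
	Choose \(R\) with \(1<R\leq\rho\) and \(R\,|y_i-\omega_i|<1\) for all \(i\).
	Take \(w\) and \(a\) from Lemma~\ref{lemma:AS}, and put
	\begin{equation} \label{eq:z}
		z_i = \sum_{j=0}^{f-1} (\omega_i w)^{p^j}.
	\end{equation}
	Each summand has absolute value at most \(R^{1/p}\).
	Hence \(z_i \in \Delta\), and the cross terms in the expansion of \(z_i^p\) have absolute value at most \(|p|R<1\).
	So \(z_i-z_i^p\) telescopes modulo \(\mf\).
	Since \(|w-w^q| \leq R\), we obtain
	\begin{equation} \label{eq:first}
		z_i-z_i^p \equiv \omega_i(w-w^q) \equiv y_i(w-w^q) \equiv ay_i.
	\end{equation}
	For \(\sigma \in G_F\), Lemma~\ref{lemma:AS} also gives
	\begin{equation} \label{eq:second}
		\sigma z_i - z_i = \sum_{j=0}^{f-1} \omega_i^{p^j}\bigl(\sigma(w^{p^j})-w^{p^j}\bigr) \equiv \psi(\sigma)\Tr_{\Fq/\Fp}(\bar y_i).
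	\end{equation}

	By~\eqref{eq:first} and Lemma~\ref{lemma:log}, the coset \(\varepsilon(z_i)\) contains an element \(u_i\) with \(\log u_i = \varpi ay_i\).
	Then \(u = \sum_i u_i \otimes e_i \in U \otimes N\) is a lift of \(acy \in Fy\).
	So \(\delta_F(acy)\) is the class of the cocycle \(\sigma \mapsto \sigma u-u\), with values in \(\mu_{p^\infty} \otimes N\).
	This group injects into \((U/U_0) \otimes N\), where the cocycle is easy to compute.
	Indeed, \(\sigma\) fixes \(\varpi\), the image of \(\varepsilon\) is killed by \(p\), and \(\sigma e_i - e_i \in pN\).
	By~\eqref{eq:second}, the image of \(\sigma u-u\) is therefore
	\[
		\sum_i \varepsilon(\sigma z_i - z_i) \otimes e_i = \varepsilon(1)^{\psi(\sigma)} \otimes s_1.
	\]
	Thus \(\sigma u-u = \zeta^{\psi(\sigma)} \otimes s_1\), which is the cocycle~\eqref{eq:cocycle}.
\end{proof}

\section{Bloch--Kato groups over perfectoid fields}
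\label{sec:BK}

From now on \(V\) is de Rham.

\subsection{The Bloch--Kato groups}

Let \(D_n(V)\) be the image of \(\Fil^{-n}\DdR(V)\) in \(X_n \otimes V\).
It is fixed by \(G_K\).
In the notation of (D2), it is spanned over \(K\) by the images of the \(d_i\) with \(1 \leq h_i \leq n\).
We write \(L \cdot D_n(V)\) and \(\Bb_n^{G_L} \cdot D_n(V)\) for its spans over \(L\) and \(\Bb_n^{G_L}\) in \((X_n \otimes V)^{G_L}\), and we put
\[
	\Hc(V/T) = \delta_L\bigl(\Bb_n^{G_L} \cdot D_n(V)\bigr) \subseteq \HH^1(L,V/T).
\]

\begin{lemma} \label{lemma:BK}
	We have \(\Fil^{-n}\HH^1_e(L,V/T) = \delta_L(L \cdot D_n(V))\).
	If \(L\) is dense in \(\Bb_n^{G_L}\), then this group equals \(\Hc(V/T)\).
\end{lemma}
\begin{proof}
	Let \(K'/K\) be finite.
	By (D2),
	\[
		X_n \otimes V = \bigoplus_i \bigl(t^{h_i-n}\BdR^+/t^{h_i}\BdR^+\bigr)\,d_i.
	\]
	The \(i\)-th summand has a filtration with graded pieces \(\Cp(j)\), for \(h_i-n \leq j < h_i\).
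	By (D1), its \(G_{K'}\)-invariants are \(K'd_i\) if \(1 \leq h_i \leq n\), and zero otherwise.
	Hence \((X_n \otimes V)^{G_{K'}} = K' \cdot D_n(V)\).
	The connecting map of~\eqref{eq:fundamental} sends this space onto the kernel of \(\HH^1(K',V) \rightarrow \HH^1(K',\Fil^{-n}\Be \otimes V)\).
	Taking the union over \(K' \subseteq L\) gives the first assertion.

	If \(L\) is dense in \(\Bb_n^{G_L}\), then \(L \cdot D_n(V)\) is dense in \(\Bb_n^{G_L} \cdot D_n(V)\).
	So it remains to see that \(\delta_L\) has open kernel.
	Choose an open subgroup \(\Lambda\) of \(\Fil^{-n}\Be \otimes V\) with \(\Lambda \cap V \subseteq T\).
	Since \(G_K\) is compact, we may shrink \(\Lambda\) to a \(G_K\)-stable open subgroup.
	Its image in \(X_n \otimes V\) is open, by the open mapping theorem.
	If a \(G_L\)-invariant element \(x\) has a lift \(\tilde x \in \Lambda\), then \(\sigma\tilde x-\tilde x \in \Lambda \cap V \subseteq T\) for all \(\sigma \in G_L\), and so \(\delta_L(x)=0\).
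\end{proof}

\subsection{Dévissage}

In this subsection \(\hat L\) is perfectoid, and no density is assumed.

\begin{definition}
	A \(G_K\)-submodule \(S\) of \(V/T\) is \emph{exponential} if the image of \(\HH^1(L,S)\) in \(\HH^1(L,V/T)\) is contained in \(\Hc(V/T)\).
\end{definition}

\begin{lemma} \label{lemma:nonzero}
	If \(V\) has a Hodge--Tate weight in \([1,n]\), then \(V/T\) has a non-zero exponential submodule.
\end{lemma}
\begin{proof}
	Let \(d\) be a vector of the basis in (D2) whose weight \(h\) lies in \([1,n]\), and let \(\xi\) be as in (P3).
	Let \(y\) be the image of \(\xi^{h-1}d\) in \(X_n \otimes V\).
	It is fixed by \(G_L\), and \(Ly \subseteq \Bb_n^{G_L} \cdot D_n(V)\).
	Up to a unit of \(\BdR^+\), the element \(\xi^{h-1}d\) is \(t^{-1}\) times the basis vector \(t^hd\) of \(\BdR^+ \otimes V\).
	So \(y\) is a non-zero element of \(X_1 \otimes V\).
	The line \(\Cp y\) is also spanned by the image of \(t^{h-1}d\), hence is stable under \(G_K\).
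	Now apply Proposition~\ref{proposition:line}.
\end{proof}

The next statement corresponds to the computation of the cohomology of Fontaine's module \(E_+^n(V/T)\) in~\cite[\S 6.5]{Pon2}.

\begin{proposition} \label{proposition:kernel}
	The map \(\pi_{0,n}\) is surjective, and its kernel is \(\Hc(V/T)\).
\end{proposition}
\begin{proof}
	Surjectivity follows from (P2).
	Let \(V'\) be a quotient of \(V\), and let \(T'\) be any \(G_K\)-stable lattice in \(V'\) containing the image of \(T\).
	By (D3) and the naturality of \(\delta_L\), the induced map \(\lambda : \HH^1(L,V/T) \rightarrow \HH^1(L,V'/T')\) satisfies
	\begin{equation} \label{eq:onto}
		\lambda\bigl(\Hc(V/T)\bigr) = \Hc(V'/T').
	\end{equation}
	Since \(D_n(V^{\leq 0,>n}) = 0\), this gives \(\Hc(V/T) \subseteq \Ker \pi_{0,n}\).

	For the reverse inclusion, let \(A\) be the sum of all the exponential submodules of \(V/T\).
	It is exponential, because \(\HH^1(L,-)\) commutes with direct sums and preserves surjections.
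	Let \(\tilde A\) be the preimage of \(A\) in \(V\), and let \(W\) be the largest \(\Qp\)-subspace of \(\tilde A\).
	Both are \(G_K\)-stable.
	Put \(V' = V/W\) and \(T' = \tilde A/W\).
	The \(\Zp\)-module \(T'\) is open in \(V'\) and contains no line, so it is a lattice.
	We thus have an exact sequence
	\[
		0 \rightarrow A \rightarrow V/T \rightarrow V'/T' \rightarrow 0.
	\]
	The kernel of the corresponding map \(\lambda\) is the image of \(\HH^1(L,A)\), which lies in \(\Hc(V/T)\).
	Together with~\eqref{eq:onto}, this yields
	\[
		\lambda^{-1}\bigl(\Hc(V'/T')\bigr) = \Hc(V/T).
	\]
	So the preimage in \(V/T\) of an exponential submodule of \(V'/T'\) is exponential, and is therefore contained in \(A\).
	In other words, \(V'/T'\) has no non-zero exponential submodule.

	By Lemma~\ref{lemma:nonzero}, applied to \((V',T')\), the representation \(V'\) has no weight in \([1,n]\).
	It is thus a quotient of \(V^{\leq 0,>n}\), and \(\lambda\) factors through \(\pi_{0,n}\).
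	We conclude that \(\Ker \pi_{0,n} \subseteq \Ker \lambda \subseteq \Hc(V/T)\).
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
	By Proposition~\ref{proposition:kernel}, the map \(\pi_{0,n}\) is onto with kernel \(\Hc(V/T)\).
	By Lemma~\ref{lemma:BK}, this kernel is \(\Fil^{-n}\HH^1_e(L,V/T)\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:main}]
	Since \(\Be\) is the union of the \(\Fil^{-k}\Be\), the group \(\HH^1_e(L,V/T)\) is the union of the \(\Fil^{-k}\HH^1_e(L,V/T)\).
	The first point is then immediate from Theorem~\ref{theorem:main}.
	If no weight exceeds \(n\), then \(V^{\leq 0,>n} = V^{\leq 0}\), and \(D_k(V) = D_n(V)\) for all \(k \geq n\).
	The first assertion of Lemma~\ref{lemma:BK} then gives \(\HH^1_e(L,V/T) = \Fil^{-n}\HH^1_e(L,V/T)\), and the second point follows from Theorem~\ref{theorem:main}.
\end{proof}

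\end{document}
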